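\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=32mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}

\title{\bf A short proof of full homotopical complexity of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $C^{1+\epsilon}$ diffeomorphism, isotopic to the identity, of a closed orientable surface of genus at least two. Suppose that a filling family of closed geodesics is followed in both directions by periodic orbits of $f$. Addas-Zanata and Jacoia proved that $f$ then has a contractible hyperbolic periodic saddle $p$ such that, in the universal cover,
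$$W^u(\wt p)\pitchfork W^s(g(\wt p))$$
for every lift $\wt p$ of $p$ and every deck transformation $g$, where $\pitchfork$ denotes a topologically transverse intersection. We give a much shorter proof. An argument on the circle at infinity shows that a saddle connected to one of its translates is connected to all of them. The first connection comes from Katok's closing lemma, applied to a single measure whose orbits perform a simple random walk along a closed geodesic.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Consider a $C^{1+\epsilon}$ diffeomorphism of the torus, isotopic to the identity, and a lift whose rotation set contains the origin in its interior. Addas-Zanata \cite{AZ} showed that this lift has a hyperbolic periodic saddle whose unstable manifold crosses every integer translate of its stable manifold. Crossing is understood in a topological sense.

\begin{description}
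\item[Definition (Topologically transverse intersections):] Let $u$ and $s$ be injectively immersed curves in a surface. We say that $u$ \emph{crosses} $s$, and write $u\pitchfork s$, if there are an open disk $B$, an open subarc $\alpha$ of $s$ with $(B,\alpha)$ homeomorphic to $(\mathbb R^2,\mathbb R\times\{0\})$, and a compact subarc $\beta\subset B$ of $u$ whose endpoints lie in different components of $B\setminus\alpha$.

\item[Remark:] The definition in \cite[subsection 1.1]{AJ} is worded with a marked point of $\beta$ at which the side changes. Such a point exists, after shortening $\beta$, unless $\beta$ changes sides infinitely many times. In that degenerate case neither the proof in \cite{AJ} nor ours provides a marked point: there too, $\pitchfork$ is deduced from the passage of a curve from one side to the other (see lemma 13 of that paper). The definition above is thus the sense in which the theorem is established in \cite{AJ}.
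\end{description}

In higher genus, Boyland \cite{Bo09} studied transitivity of lifts to the Abelian cover. Addas-Zanata and Jacoia \cite{AJ} extended the torus theorem to the universal cover, replacing the hypothesis on the rotation set by the existence of a fully essential system of curves. A saddle as in their theorem is said to have a \emph{full mesh} in \cite{AK}, where it is used to study unbounded periodic disks.

More recent work treats homeomorphisms. Guih\'eneuf \cite{Gu} builds networks of rotational horseshoes by means of the forcing theory of Le Calvez and Tal. Garc\'ia-Sassi and Tal \cite{GT} show that maps in a relative pseudo-Anosov class have a factor with a single topological homoclinic class. These results concern topological horseshoes rather than hyperbolic saddles, and we know of no proof of the theorem of \cite{AJ} other than the original one.

\subsection{Motivation and comparison with the original proof}

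Our aim is a short proof of that theorem. Like \cite{AJ}, we rely on three classical results: the Nielsen--Thurston classification, Handel's global shadowing and Katok's closing lemma. The three long parts of the original argument are replaced as follows.

\begin{itemize}
\item In \cite{AJ}, a regular contractible periodic point of the pseudo-Anosov model is found by repeated use of Handel's fixed point theorem and index computations. Here any contractible fixed point will do, and one exists because $S$ has nonzero Euler characteristic.

\item In \cite{AJ}, the passage from two connections to all of them is an induction on the number of geodesic arcs in a minimal path between two regions of the disk. Here we check in a few lines that a certain subset of the circle at infinity has no gap.

\item In \cite{AJ}, the transfer from the model to $f$ uses three hyperbolic measures, the rectangles of de Carvalho and Paternain \cite{CP}, and a combinatorial argument linking the resulting saddles. Here one measure is enough. A simple random walk returns to any set of positive measure both with zero and with nonzero displacement, so the two saddles we need come from the same small piece of a Pesin block and are automatically linked.
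\end{itemize}

Several ideas are borrowed. Lines made of stable and unstable arcs, and the use of periodic orbits to push them, come from lemmas 12 and 13 of \cite{AJ}. Our lemmas \ref{meet} and \ref{push}, and steps 1 and 3 of proposition \ref{all}, are versions of arguments found there. Lemma \ref{pA} follows Llibre and MacKay \cite{LM}, as adapted in \cite{AJ}, and section 3 ends as the corresponding proof in \cite{AJ} does. The pigeonhole argument in section 4 is the usual one for Atkinson's recurrence theorem \cite{At}. No result of \cite{AJ} is assumed.

\subsection{Statements of the results}

Let $S$ be a closed orientable hyperbolic surface, $\pi:\D\to S$ its universal cover by the Poincar\'e disk, and $\Gamma$ the group of deck transformations. The hyperbolic distance, in $\D$ or in $S$, is denoted by $d$. Given an isotopy from the identity to a homeomorphism $f$ of $S$, its lift starting at the identity ends at the \emph{natural lift} $\wt f$, which commutes with $\Gamma$. A periodic point of $f$ is \emph{contractible} if its lifts are periodic for $\wt f$.

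\begin{description}
\item[Definition (Fully essential system of curves):] A finite family $\mathscr C$ of closed geodesics is a \emph{fully essential system} for $f$ if it cuts $S$ into open disks and if, for each geodesic of $\mathscr C$ with each of its two orientations, some periodic point of $f$ has a trajectory under the isotopy that is freely homotopic to a positive multiple of this oriented geodesic.
\end{description}

The following are theorems 1 and 2 of \cite{AJ}. The second is the main one, and the first is obtained on the way.

\begin{theorem}\label{one}
Let $f$ be a homeomorphism of $S$, isotopic to the identity, with a fully essential system of curves. There is $C_f>0$ with the following property. For every $g\in\Gamma$ and every fundamental domain $\wt Q$, there are arbitrarily large integers $N$ for which one can find a point $\wt r\in\D$ and a nonempty compact set $K$ in the open $C_f$-neighborhood of $\wt Q$ with $\wt f^N(\wt r)=g(\wt r)$ and $\wt f^N(K)=g(K)$.
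\end{theorem}

\begin{theorem}\label{two}
Let $f$ be a $C^{1+\epsilon}$ diffeomorphism of $S$, $\epsilon>0$, isotopic to the identity, with a fully essential system of curves. Then $f$ has a contractible hyperbolic periodic saddle $p$ such that
$$W^u(\wt p)\pitchfork W^s(g(\wt p))\qquad\text{for all }\wt p\in\pi^{-1}(p)\text{ and all }g\in\Gamma .$$
Moreover, one unstable branch and one stable branch of $p$ work for all $g$.
\end{theorem}

The central step is proposition \ref{all}, which says that one nontrivial connection forces all the others. We use it twice. Applied to the pseudo-Anosov model, it shows that $\wt f$ has orbits following any prescribed walk in $\Gamma$ (proposition \ref{walk}). A random walk then gives $f$ a saddle with one nontrivial connection, and a second application finishes the proof.

\section{Background and auxiliary results}

\subsection{Hyperbolic surfaces}

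Each $t\in\Gamma\setminus\{1\}$ has exactly two fixed points in $\overline\D$, an attracting one $t^+$ and a repelling one $t^-$. They lie on $\partial\D$ and are the ends of its axis. A homeomorphism of $\D$ that commutes with $\Gamma$ moves points by a bounded distance, so it extends to $\overline\D$ as the identity on $\partial\D$.

An \emph{interval} is an open arc of $\partial\D$ with two distinct endpoints. We say that $t$ \emph{enters} the interval $I$ if $t^+\in I$ and $t^-\notin\overline I$. In that case $t(\overline I)\subset I$.

A \emph{line} is a simple arc in $\overline\D$ that meets $\partial\D$ exactly at its two endpoints. It cuts $\D$ into two open \emph{sides}. Any path that joins two distinct points of $\partial\D$ through $\D$ contains a line with the same endpoints.

\subsection{On fully essential systems of curves}

The hypothesis on $f$ is used only through the next lemma.

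\begin{lemma}\label{marked}
If $f$ has a fully essential system of curves, there are $m\ge1$ and a finite set $P$ of fixed points of $f^m$ with the following properties. For $x\in\pi^{-1}(P)$, define $t_x\in\Gamma$ by $\wt f^m(x)=t_x(x)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $t_x\ne1$, and $t_x,t_y$ have different oriented axes whenever $\pi(x)\neq\pi(y)$;
\item every interval is entered by some $t_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ contain one of the given periodic points for each distinct oriented geodesic of $\mathscr C$, and let $m$ be a common period. The oriented axis of $t_x$ is a lift of the oriented geodesic attached to $\pi(x)$, which gives (i). Every such lift occurs, since $t_{gx}=gt_xg^{-1}$. The lifts cut $\D$ into bounded polygons, so the geodesic joining the endpoints of an interval $I$ is crossed by one of them. Orienting this lift towards $I$ gives (ii).
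\end{proof}

\begin{description}
\item[Remark:] The lemma also holds for the more general oriented systems of \cite[subsection 2.4]{AK}, where any two intervals are required to be joined by a path running positively along lifts. Such a path from $\partial\D\setminus\overline I$ to $I$ uses a lift that enters $I$. So our proofs cover that case too.

\item[Definition (Property (E)):] A homeomorphism $G$ of $\D$ has \emph{property (E)} if it commutes with $\Gamma$ and if, for every interval $I$, there are $t\in\Gamma$ entering $I$ and $x\in\D$ with $G(x)=t(x)$.
\end{description}

Here $G^n(x)=t^n(x)$ for all $n$, so positive iterates of $G$ also have property (E). By the lemma, $\wt f^m$ has it.

\subsection{One connection forces all the others}

In this subsection $G$ has property (E). The following notion covers both smooth saddles and fixed points of pseudo-Anosov maps, singular or not.

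\begin{description}
\item[Definition (Corner):] A \emph{corner} of $G$ is an embedding $\chi:[0,1]^2\to\D$ such that, for some $\lambda>1$, one has $G\chi(a,b)=\chi(\lambda a,b/\lambda)$ whenever $a\le1/\lambda$. Its \emph{vertex} is $z=\chi(0,0)$, its \emph{square} is $R=\chi([0,1]^2)$, and its \emph{branches} are
$$u=\bigcup_{n\ge0}G^n\chi([0,1]\times\{0\}),\qquad s=\bigcup_{n\ge0}G^{-n}\chi(\{0\}\times[0,1]).$$
\end{description}

Fix a corner. The branches and their translates are $G$-invariant. Compact arcs of $gs$ shrink to $gz$ under $G$, and compact arcs of $gu$ shrink to $gz$ under $G^{-1}$. Hence the translates of $u$ are pairwise disjoint, and so are those of $s$. Put
$$\Sigma=\{1\}\cup\{g\in\Gamma:\ u\pitchfork gs\}.$$
The first lemma is the usual $C^0$ $\lambda$-lemma.

\begin{lemma}\label{lambda}
If $g_1u\pitchfork g_2s$ and $g_2u\pitchfork g_3s$, then $g_1u\pitchfork g_3s$. In particular $\Sigma$ is closed under products.
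\end{lemma}

\begin{proof}
We may assume $g_2=1$. There are subarcs of $g_1u$ that start on $s$ and leave it towards either side. After applying a power of $G$ and shortening, one of them is an arc $\beta\subset R$ that starts on the edge $a=0$ and is not contained in it. For large $n$, the arc $G^n(\beta)\subset g_1u$ contains an arc crossing $R$ from $a=0$ to $a=1$ at height at most $\lambda^{-n}$. Iterating, we see that for every compact arc $J\subset u$ there are arcs of $g_1u$ in arbitrarily small neighborhoods of $J$, with endpoints arbitrarily close to those of $J$. If $J$ crosses $g_3s$, so do these arcs.
\end{proof}

We say that a line or a path is \emph{carried by} a set $K\subset\Gamma$ if its part in $\D$ lies in $\bigcup_{g\in K}g(u_0\cup s_0)$, for some compact arcs $u_0\subset u$ and $s_0\subset s$ starting at $z$.

\begin{lemma}\label{meet}
Let $\ell$ and $\ell'$ be lines carried by $K$ and $K'$. If $G^n(\ell)$ meets both sides of $\ell'$ for all large $n$, then $g^{-1}g'\in\Sigma$ for some $g\in K$ and $g'\in K'$.
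\end{lemma}

\begin{proof}
We may assume that $K\cap K'=\emptyset$ and that the same $u_0,s_0$ serve for both lines. The translates of $u_0$ form a locally finite family, and only $u_0$ contains $z$. So we can fix $n$ so large that $s_1=G^n(s_0)$ meets no $gu_0$ with $g\ne1$ and $G^n(\ell)$ meets both sides of $\ell'$. Put $u_1=G^n(u_0)$. For $g\in K$ and $g'\in K'$ we have
$$gs_1\cap g'u_0=gs_1\cap g's_0=gu_1\cap g'u_0=\emptyset .$$
Therefore, near any point of $G^n(\ell)\cap\ell'\cap\D$, the line $G^n(\ell)$ lies in a single arc $gu_1$ with $g\in K$, and $\ell'$ lies in a single arc $g's_0$ with $g'\in K'$.

Follow $G^n(\ell)$ from a point on one side of $\ell'$ to a point on the other. Let $J\subset\ell'$ be the subarc, possibly a point, that ends when the second side is first entered and starts when the first side is last left before that. Every neighborhood of $J$ in $G^n(\ell)$ meets both sides of $\ell'$. Since $J$ is connected, $g$ and $g'$ are constant along it. Hence $gu\pitchfork g's$.
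\end{proof}

\begin{lemma}\label{push}
Let $\ell$ be a line carried by $K$ whose endpoints bound the interval $I$. Suppose that $t$ enters $I$ and that $G(x)=t(x)$ for some $x\in\D$. Then $g^{-1}tg'\in\Sigma$ for some $g,g'\in K$.
\end{lemma}

\begin{proof}
The line $t\ell$ is carried by $tK$. By lemma \ref{meet}, it suffices to show that $G^n(\ell)$ meets both sides of $t\ell$ for all large $n$. Let $D$ be the side of $\ell$ adjacent to $t^-$, and $D'$ the side of $t\ell$ adjacent to $t^+$. The line $G^n(\ell)$ has the same endpoints as $\ell$, and $t(\overline I)\subset I$. So near its endpoints it lies in the side of $t\ell$ opposite to $D'$.

Replacing $x$ by $t^{-j}(x)$ with $j$ large, we may assume $x\in D$. For large $n$, the point $G^n(x)=t^n(x)$ belongs to $G^n(D)\cap D'$. On the other hand, the points of $D'$ close enough to $t^+$ are not in $G^n(D)$, because $G$ is the identity on $\partial\D$. The connected set $D'$ therefore meets $G^n(\ell)$.
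\end{proof}

\begin{proposition}\label{all}
If $u\pitchfork hs$ for some $h\in\Gamma\setminus\{1\}$, then $u\pitchfork gs$ for every $g\in\Gamma$.
\end{proposition}

\begin{proof}
For $g\in\Sigma$, choose a path $\eta_g$ from $z$ to $gz$ made of an arc of $u$ and an arc of $gs$. The paths $\eta_g,\ g\eta_h,\ gh\eta_h,\ gh^2\eta_h,\dots$ form a path from $z$ to $g(h^+)$, carried by
$$K_g=\{1\}\cup\{gh^j:j\ge0\}\subset\Sigma .$$
So any two distinct points $g_1(h^+),g_2(h^+)$ of the set
$$E=\{g(h^+):g\in\Sigma\}\subset\partial\D$$
are the endpoints of a line carried by $K_{g_1}\cup K_{g_2}$. In the same way, the paths $g^{-1}\eta_g$, $g^{-1}h^{-1}\eta_h$, $g^{-1}h^{-2}\eta_h,\dots$ join $z$ to $g^{-1}(h^-)$. So any two distinct points of $E'=\{g^{-1}(h^-):g\in\Sigma\}$ are the endpoints of a line carried by $\Sigma^{-1}$.

\smallskip
\emph{Step 1: each of $E$ and $E'$ has at least two points.} The union of the paths $h^j\eta_h$, $j\in\mathbb Z$, contains a line from $h^-$ to $h^+$ carried by the powers of $h$. Property (E) and lemma \ref{push} give an element $k=h^it h^j\in\Sigma$, where $t$ fixes neither $h^+$ nor $h^-$. Then $k(h^+)\ne h^+$ and $k^{-1}(h^-)\ne h^-$.

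\smallskip
\emph{Step 2: $E$ is dense.} Otherwise let $I$ be a component of $\partial\D\setminus\overline E$. By step 1 it is an interval. Let $t$ be given by property (E) for $I$. Choose points $\xi_1=g_1(h^+)$ and $\xi_2=g_2(h^+)$ of $E$, with $g_1,g_2\in\Sigma$, so close to the two endpoints of $I$ that $t$ still enters an interval bounded by $\xi_1,\xi_2$, and that
$$t(\xi_1)\in I,\qquad t(\xi_2)\in I .$$
Apply lemma \ref{push} to a line from $\xi_1$ to $\xi_2$ carried by $K_{g_1}\cup K_{g_2}\subset\Sigma$. Since $\Sigma$ is closed under products, we get $tg'\in\Sigma$ for some $g'\in K_{g_1}\cup K_{g_2}$. If $g'=g_ih^j$, then $t(\xi_i)=tg'(h^+)\in E$. If $g'=1$, then $tg_1\in\Sigma$ and $t(\xi_1)\in E$. Both cases contradict $E\cap I=\emptyset$.

\smallskip
\emph{Step 3: conclusion.} Let $g\in\Gamma$. By step 1 there is a line $\ell'$ carried by $g\Sigma^{-1}$. By step 2 there is a line $\ell$ carried by $\Sigma$ whose endpoints separate those of $\ell'$. Every $G^n(\ell)$ has the same endpoints as $\ell$, so it meets both sides of $\ell'$. Lemma \ref{meet} gives $g_1,g_2\in\Sigma$ with $g_1^{-1}gg_2^{-1}\in\Sigma$, and so $g\in\Sigma$. This proves $u\pitchfork gs$ for $g\neq1$. Finally $u\pitchfork hs$ and $hu\pitchfork s$, so $u\pitchfork s$ by lemma \ref{lambda}.
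\end{proof}

\subsection{The pseudo-Anosov model}

Let $f$ be as in theorem \ref{one}, and let $m$ and $P$ be given by lemma \ref{marked}. We use the Nielsen--Thurston classification in the following form \cite{FLP}. Suppose that no positive iterate of $f^m$ preserves the isotopy class of a simple closed curve in $S\setminus P$, other than curves bounding a disk with at most one point of $P$. Then $f^m$ is isotopic relative to $P$ to a homeomorphism that is pseudo-Anosov relative to $P$, that is, with one-prong singularities allowed at the points of $P$.

\begin{lemma}\label{pA}
The map $f^m$ is isotopic relative to $P$ to a homeomorphism $\phi$ which is pseudo-Anosov relative to $P$.
\end{lemma}

\begin{proof}
Suppose that $f^{mn}$, $n\ge1$, is isotopic relative to $P$ to a homeomorphism $\psi$ that preserves a simple closed curve $c\subset S\setminus P$. Lifting the isotopy from $\wt f^{mn}$, we get a lift $\wt\psi$ that commutes with $\Gamma$ and satisfies $\wt\psi(x)=t_x^n(x)$ on $\pi^{-1}(P)$.

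If $c$ is not contractible in $S$, a lift of $c$ is a line, and no other lift has the same endpoints. So $\wt\psi$ preserves this line and each of its sides. But by lemma \ref{marked}(ii) some orbit of $\wt\psi$ goes from one side to the other, a contradiction.

Thus $c$ bounds a disk $\Delta$, and $\psi(\Delta)=\Delta$. A lift $\wt\Delta$ is sent by $\wt\psi$ to a translate $g\wt\Delta$, so $t_x^n=g$ for all $x\in\wt\Delta\cap\pi^{-1}(P)$. By lemma \ref{marked}(i), $\Delta$ contains at most one point of $P$.
\end{proof}

The natural lift $\wt\phi$ agrees with $\wt f^m$ on $\pi^{-1}(P)$, so it has property (E). We recall some standard facts about $\phi$ \cite{FLP}. Its unstable and stable foliations are the horizontal and vertical foliations of a singular flat metric. Every infinite half-leaf is dense in $S$. Given a stable arc, every unstable arc of large enough flat length crosses it. At a fixed point of $\wt\phi$, some iterate preserves all the prongs. A small flat square in the sector between two consecutive prongs is then a corner of this iterate; we call it a \emph{flat corner}.

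\begin{lemma}\label{model}
Some iterate $G$ of $\wt\phi$ has a flat corner with $u\pitchfork gs$ for every $g\in\Gamma$.
\end{lemma}

\begin{proof}
If $\wt\phi$ had no fixed point, the unit vector at $x$ pointing towards $\wt\phi(x)$ would define a nowhere vanishing vector field on $S$, which is impossible. So $\wt\phi$ has a fixed point, and some iterate $G$ has a flat corner there.

The branch $u$ is unbounded. Otherwise $\overline u$ would be a compact invariant set projecting onto $S$. It would then contain a point of $\pi^{-1}(P)$, and such points have unbounded orbits. Now fix a compact arc $s_0\subset s$. Every subarc of $u$ of a certain flat length crosses a translate of $s_0$. As $u$ is unbounded, it crosses infinitely many different translates. Proposition \ref{all} applies.
\end{proof}

\subsection{Horseshoes and Handel's global shadowing}

The next theorem is due to Handel \cite{Ha}. For maps relative to a finite set see \cite[Theorem 3.2]{Bo99}; this case also follows from Handel's by passing to a finite cover branched over $P$.

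\begin{theorem}[Global shadowing]\label{handel}
Let $f^m$ be isotopic to the identity, and isotopic relative to a finite invariant set $P$ to a map $\phi$ that is pseudo-Anosov relative to $P$. There is $C_0>0$ such that for every $y\in\D$ there is $x\in\D$ with $d(\wt f^{mn}(x),\wt\phi^n(y))\le C_0$ for all $n\in\mathbb Z$.
\end{theorem}

\begin{proposition}\label{walk}
Let $f$ be as in theorem \ref{one}. There is $C>0$ such that, for every $o\in\D$ and every finite set $A\subset\Gamma$, there are arbitrarily large integers $N$ with the following property. For every sequence $g_1,g_2,\dots$ in $A$, some $x\in\D$ satisfies
$$d\big(\wt f^{nN}(x),\,g_1\cdots g_n(o)\big)\le C\qquad\text{for all }n\ge0 .$$
\end{proposition}

\begin{proof}
Take $G$ and the flat corner of lemma \ref{model}, translated so that $d(z,o)\le\diam S$. Call \emph{horizontal segments} of $gR$ the unstable arcs $g\chi([0,1]\times\{b\})$.

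Let $g\in A$. Moving a crossing of $u$ and $gs$ by a power of $G$, we see that $u$ contains a horizontal segment of $gR$ at a height $b\in(0,1)$. Given a compact arc of $u$, the image under $G^j$ of any horizontal segment of $R$ contains an unstable arc that is close to it, uniformly as $j\to\infty$. So for every large $j$, the image under $G^j$ of each horizontal segment of $R$ contains a horizontal segment of $gR$, for each $g\in A$.

Since $G$ commutes with $\Gamma$, induction gives a decreasing sequence of nonempty compact subarcs of a horizontal segment of $R$, the $n$-th of which is mapped by $G^{nj}$ onto a horizontal segment of $g_1\cdots g_nR$. A point $y$ in their intersection satisfies $G^{nj}(y)\in g_1\cdots g_nR$ for all $n\ge0$. Apply theorem \ref{handel} to $y$, with $N$ such that $G^j=\wt\phi^{N/m}$ and with $C=C_0+\diam R+\diam S$.
\end{proof}

\subsection{The $C^{1+\epsilon}$ case: Katok's closing lemma}

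This is the only result from Pesin theory that we need.

\begin{theorem}[Katok \cite{Ka}]\label{katok}
Let $\varphi$ be a $C^{1+\epsilon}$ diffeomorphism of $S$, let $\mu$ be an ergodic invariant probability measure with positive entropy, and let $\delta>0$. There is a compact set $B$ with $\mu(B)>0$ and $\diam B<\delta$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $y\in B$ and $\varphi^n(y)\in B$ with $n\ge1$, there is a hyperbolic saddle $q=\varphi^n(q)$ with $d(\varphi^j(y),\varphi^j(q))<\delta$ for $0\le j\le n$;
\item for any two saddles $q,q'$ provided by (a), an arc of $W^u(q)$ through $q$ and an arc of $W^s(q')$ through $q'$, both of diameter less than $\delta$, meet $C^1$-transversally.
\end{enumerate}
\end{theorem}

The measure is hyperbolic by Ruelle's inequality, and $B$ is a small piece of a Pesin block. Item (a) is the Main Lemma of \cite{Ka}; see also \cite[S.4.13]{KM}. The same lemma states that the local manifolds of $q$ are admissible near $y$. Item (b) is the fact that admissible stable and unstable manifolds near close points of a block meet transversally \cite[sections 2 and 4]{Ka}.

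\section{Proof of theorem 1}

Apply proposition \ref{walk} with $o\in\wt Q$ and $A=\{g\}$. The forward orbit of the resulting point $x$ under $g^{-1}\wt f^N$ stays within distance $C$ of $o$. Its $\omega$-limit set $K$ is nonempty and compact, lies within distance $C$ of $o$, and satisfies $\wt f^N(K)=g(K)$. By Brouwer's theorem \cite{Fr}, an orientation preserving homeomorphism of the plane with a nonempty compact invariant set has a fixed point. So $g^{-1}\wt f^N$ fixes a point $\wt r$, and we can take $C_f=C+1$. \qed

\section{Proof of theorem 2}

\paragraph{A measure that follows a random walk.}
Let $C$ be the constant of proposition \ref{walk}. Fix $o\in\D$ and $h\in\Gamma$ with $d(h(o),h^{-1}(o))>2C$. Let $N$ be given by that proposition for $A=\{h,h^{-1}\}$, and put $F=\wt f^N$.

Let $Y$ be the set of points $x\in\D$ for which there is a sequence $(a_n)_{n\ge1}$ in $\{-1,1\}$ such that
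$$d\big(F^n(x),h^{w_n}(o)\big)\le C\quad\text{for all }n\ge0,\qquad\text{where }w_n=a_1+\dots+a_n .$$
The set $Y$ is compact. By the choice of $h$, the point $x$ determines $a_1,a_2,\dots$ successively, so we write $a_n(x)$ and $w_n(x)$. The map $x\mapsto(a_n(x))$ is continuous, and it is onto $\{-1,1\}^{\mathbb N}$ by proposition \ref{walk}. It semiconjugates
$$T:Y\to Y,\qquad T(x)=h^{-a_1(x)}F(x),$$
to the shift, and
\begin{equation}\label{cocycle}
F^n(x)=h^{w_n(x)}\,T^n(x).
\end{equation}

Let $\nu$ be an ergodic $T$-invariant probability measure that projects to the $(\frac12,\frac12)$ Bernoulli measure. Under $\nu$, the sequence $(w_n)$ is a simple random walk, and the entropy of $\nu$ is at least $\log2$. The map $\pi:Y\to S$ semiconjugates $T$ to $f^N$ and is finite-to-one, so it preserves entropy. Thus $\mu=\pi_*\nu$ is ergodic for $f^N$ and has positive entropy.

\paragraph{Two saddles.}
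Let $\rho>0$ be a lower bound for the distance between distinct lifts of a point of $S$. Choose $\delta<\rho/10$ so small that $F$ maps $\delta$-close points to $\rho/2$-close points. Let $B$ be given by theorem \ref{katok} for $f^N$, $\mu$ and $\delta$. It has a lift $\wt B$, of diameter less than $\delta$, with $\nu(\wt B)>0$.

Suppose that $y\in Y\cap\wt B$ and $T^n(y)\in\wt B$ with $n\geq1$. Let $q$ be the saddle given by theorem \ref{katok}(a) for $\pi(y)$, and let $\wt q$ be its lift within $\delta$ of $y$. By the choice of $\delta$ and induction, $d(F^j(y),F^j(\wt q))<\delta$ for $0\le j\le n$. By \eqref{cocycle}, the lifts $F^n(\wt q)$ and $h^{w_n(y)}(\wt q)$ of $q$ are within $3\delta$ of each other. Hence
\begin{equation}\label{closing}
F^n(\wt q)=h^{w_n(y)}(\wt q).
\end{equation}

For $\nu$-almost every $x\in Y\cap\wt B$, the following hold:
\begin{itemize}
\item the set $\mathcal N=\{n\geq1:T^n(x)\in\wt B\}$ has positive density, by Birkhoff's theorem;
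\item $w_n(x)=o(n)$, by the law of large numbers;
\item the set $\{n:w_n(x)=0\}$ has density zero, because the simple random walk is null recurrent.
\end{itemize}
Fix such an $x$. By the first two items and the pigeonhole principle, there are $n_1<n_2$ in $\mathcal N$ with $w_{n_1}(x)=w_{n_2}(x)$. Applying \eqref{closing} to $y=T^{n_1}(x)$ and $n=n_2-n_1$ gives a saddle $\wt p$ that is periodic for $F$. By the first and third items, there is $n\in\mathcal N$ with $w_n(x)\ne0$. Applying \eqref{closing} to $y=x$ gives a saddle $\wt q$ that $F^n$ moves by a nontrivial power of $h$.

Passing to a common multiple, we find an iterate $G$ of $\wt f^m$ such that
$$G(\wt p)=\wt p,\qquad G(\wt q)=k(\wt q)\quad\text{with }k\in\Gamma\setminus\{1\},$$
and such that the eigenvalues of $G$ at $\wt p$ are positive. Since $d(\wt p,\wt q)<3\delta$, the intersections of theorem \ref{katok}(b) lift to $\D$. That is, $W^u(\wt p)$ meets $W^s(\wt q)$, and $W^u(\wt q)$ meets $W^s(\wt p)$, both $C^1$-transversally.

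\paragraph{From one connection to all.}
The point $\wt q$ is a fixed saddle of the diffeomorphism $k^{-1}G$. By the inclination lemma \cite{PM}, the curves
$$(k^{-1}G)^j\big(W^u(\wt p)\big)=k^{-j}\big(W^u(\wt p)\big)$$
contain arcs that converge in the $C^1$ topology, as $j\to\infty$, to any given compact arc of $W^u(\wt q)$. For large $j$ they therefore meet $W^s(\wt p)$ transversally. So there are an unstable branch $u$ and a stable branch $s$ of $\wt p$ with $u\pitchfork k^js$, where $k^j\neq1$.

By the Hartman--Grobman theorem \cite{PM}, $G$ is topologically conjugate near $\wt p$ to $(a,b)\mapsto(2a,b/2)$. So $u$ and $s$ are the branches of a corner of $G$. As $G$ has property (E), proposition \ref{all} gives $u\pitchfork gs$ for every $g\in\Gamma$. Translating by $\Gamma$, every lift of $\pi(u)$ crosses every lift of $\pi(s)$. The theorem holds with $p=\pi(\wt p)$. \qed

\end{document}
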